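\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{proofof}[1]{\medskip\noindent
   \textit{Proof of #1.} }{\hfill\qed\par\medskip}
\numberwithin{equation}{section}

\title{Local central limit theorems, Poisson's formula,
  and Schwarz's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a random variable whose generating polynomial $P$ has all its
zeros in the closed left half plane. We give a short proof of the local
central limit theorem for $X$ due to Lebowitz, Pittel, Ruelle and Speer,
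including its explicit constants. Poisson's formula, applied to $P'/P$,
controls the characteristic function on the right half of the unit circle,
and Schwarz's lemma, applied to $P(-z)/P(z)$, transfers this control to the
left half. The argument proves more: once the Gaussian density is multiplied
by $1+(-1)^mP(-1)/P(1)$, it approximates $\Prob\{X=m\}$ to within
$7/\Var(X)$, with no further hypothesis. We also recover the two central
limit theorems of the same authors.
\end{abstract}

\section{Introduction}\label{intro}

This note is about the Gaussian approximation of a random variable $X$,
typically the number of occupied sites or edges in a large system, when
what is known is the location of the zeros of its generating polynomial.
We are given a polynomial with nonnegative coefficients,
\begin{equation}\label{Pdef}
  P(z)=\sum_{m=0}^Np_mz^m=p_N\prod_{j=1}^N(z+\eta_j),\qquad p_N>0,
\end{equation}
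and a fugacity $z_0>0$, and $\Prob\{X=m\}=p_mz_0^m/P(z_0)$. Replacing $P(z)$
by $P(z_0z)$, we may and do take $z_0=1$. We write $\mu=E[X]$ and
$V=\Var(X)$, assume $V>0$, and put
\[
  \gamma(m):=\frac{e^{-(m-\mu)^2/2V}}{\sqrt{2\pi V}},\qquad
  F(x):=\Prob\{X\le\mu+x\sqrt V\}.
\]
Let $G$ be the standard normal distribution function. A family of such
variables with $V\to\infty$ satisfies a central limit theorem (CLT) if
$\sup_x|F(x)-G(x)|\to0$, and a local central limit theorem (LCLT) if
$\sup_m|\Prob\{X=m\}-\gamma(m)|=o(V^{-1/2})$.

When the zeros are real, $X$ is a sum of independent Bernoulli variables.
This observation goes back to Harper \cite{Harper}, and Godsil \cite{Godsil}
used it to prove a CLT and an LCLT for random matchings. Lebowitz, Pittel,
Ruelle and Speer \cite{LPRS} treated zeros anywhere in the closed left half
plane. Their fundamental estimate \cite[Theorem~3.7]{LPRS}, restated as
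Theorem~\ref{LPRSthm} below, bounds the error in the LCLT in terms of $V$ and
\begin{equation}\label{Wdef}
  W:=\frac14\sum_{j=1}^N\frac{\Re\eta_j}{1+|\eta_j|^2}.
\end{equation}
Their proof writes $X$ as a sum of independent $\{0,1,2\}$-valued variables
and expands the logarithm of the characteristic function of each summand. It
then cuts the Fourier integral at $|t|=(4V)^{-1/3}$ and uses a separate bound,
involving $W$, beyond the cut. It yields an LCLT when $W$ is at least a
constant multiple of $V^{2/3}\log V$.

The CLTs of \cite{LPRS} were later greatly strengthened by Michelen and
Sahasrabudhe \cite{MS}, and Eremenko and Fryntov \cite{EF} found a shorter
proof of the result of \cite{MS} for zero-free sectors. These theorems rest
on the behavior of the characteristic function near $t=0$, and so do not give
an LCLT. We know of no proof of Theorem~\ref{LPRSthm} other than the original
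one.

The proof given here uses no independent summands, no expansion of logarithms
and no shrinking cutoff. It has two steps. First, Poisson's formula moves the
zeros to the imaginary axis. This gives an exact formula for the
characteristic function on $|t|<\pi/2$ in which $V$ appears as an overall
factor of the exponent. Second, Schwarz's lemma shows that the other half of
the Fourier integral is, up to $1/V$, a multiple of the first half. The
multiple is $\pm\rho$, where
\begin{equation}\label{rhodef}
  \rho:=\frac{P(-1)}{P(1)}=E\bigl[(-1)^X\bigr].
\end{equation}
The quantity $W$ enters only at the end, as a bound for this one number.

Several ingredients have precedents. Moving zeros to the boundary is
classical balayage, and formula \eqref{rep} below is, after a change of
variable, Robertson's representation of typically real functions
\cite{Robertson}. The positivity behind it is the monotonicity of
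$|P(re^{it})|$ in $t$ which is exploited in \cite{MS}, and which is combined
with Poisson integrals in \cite{EF,MS2}. That $P(-z)/P(z)$ is bounded by $1$
in the right half plane is a standard fact about stable polynomials.
Oscillating corrections to the LCLT for sums of independent bounded integer
variables were studied in general by Dolgopyat and Hafouta \cite{DH}. We use
none of the results of these papers in our proofs.

For zeros in the closed left half plane we obtain the following.

\smallskip\noindent
1. The estimate of \cite[Theorem~3.7]{LPRS}, with the same constants.

\smallskip\noindent
2. An approximation of $\Prob\{X=m\}$ by $(1+(-1)^m\rho)\gamma(m)$ with error
at most $7/V$.

\smallskip\noindent
3. A criterion: if $V\to\infty$, the LCLT holds exactly when $\rho\to0$, and
in particular whenever $W\to\infty$.

\smallskip
Section~\ref{lhplane} contains the complete proofs of these statements. In
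Section~\ref{clts} we derive the two CLTs of \cite{LPRS}, and in
Section~\ref{graphs} we note a consequence for graph-counting polynomials.

\section{Zeros in the left half plane}\label{lhplane}

Throughout this section we assume that
\begin{equation}\label{clhp}
  \Re\eta_j\ge0,\qquad j=1,\dots,N.
\end{equation}

\subsection{The local central limit theorem}

The result to be proved is the following; its right hand side is read as
$+\infty$ if $W=0$.

\begin{Theorem}[{\cite[Theorem~3.7]{LPRS}}]\label{LPRSthm}
If \eqref{clhp} holds and $V\ge1$, then
\begin{equation}\label{LPRSest}
  \sup_m\bigl|\Prob\{X=m\}-\gamma(m)\bigr|
  \le\frac{\pi}{4^{2/3}}\frac{V^{1/3}}{W}
   \exp\left(-\frac{4^{1/3}}{\pi^2}\frac{W}{V^{2/3}}\right)
   +\frac{24}{\pi V}.
\end{equation}
\end{Theorem}

We will obtain it from a sharper statement.

\begin{Theorem}\label{mainthm}
If \eqref{clhp} holds, then for every $m\in\bbz$,
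\begin{equation}\label{mainest}
  \Bigl|\Prob\{X=m\}-\bigl(1+(-1)^m\rho\bigr)\gamma(m)\Bigr|\le\frac7V.
\end{equation}
Moreover, $|\rho|\le e^{-4W}$.
\end{Theorem}

\begin{Corollary}\label{iff}
A family satisfying \eqref{clhp}, with $V\to\infty$, obeys an LCLT if and
only if $\rho\to0$. In particular it does so if $W\to\infty$.
\end{Corollary}

\subsection{The two halves of the unit circle}

Let $\phi(t):=P(e^{it})/P(1)$ be the characteristic function of $X$, and let
$\phi^*(t):=e^{-i\mu t}\phi(t)$. Define
\[
  \psi(t):=\begin{cases}\phi^*(t),&|t|<\pi/2,\\ 0,&|t|\ge\pi/2,\end{cases}
  \qquad\quad b:=\frac{2V}{\pi^2}.
\]
We will use the elementary inequality
\begin{equation}\label{expineq}
  |e^{\alpha}-e^{\beta}|\le|\alpha-\beta|\,e^{\max(\Re\alpha,\Re\beta)},
\end{equation}
which follows by integrating $e^z$ along the segment from $\alpha$ to $\beta$.

\begin{Lemma}\label{right}
If $V\ge3$, then for all real $t$,
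\begin{equation}\label{psiest}
  |\psi(t)|\le e^{-bt^2}\qquad\text{and}\qquad
  \bigl|\psi(t)-e^{-Vt^2/2}\bigr|\le\tfrac23V|t|^3e^{-bt^2}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\nu_j$ be the law of $\Im\eta_j+C\Re\eta_j$, where $C$ is a standard
Cauchy variable. For $\Re z>0$ the function $\eta\mapsto z/(z+\eta)$ is
bounded and analytic on $\Re\eta\ge0$, so Poisson's formula for the half
plane gives
\[
  \frac z{z+\eta_j}=\int_\bbr\frac z{z+iy}\,\nu_j(dy).
\]
(If $\Re\eta_j=0$, then $\nu_j$ is a point mass and this is trivial.) Since
$P$ is real, the measure $\nu:=\sum_j\nu_j$ is even. Summing over $j$ and
averaging over $\pm y$, we get
\[
  M(z):=\frac{zP'(z)}{P(z)}=\int_\bbr\frac{z^2}{z^2+y^2}\,\nu(dy),
  \qquad\Re z>0.
\]
Now $M(1)=\mu$ and $M'(1)=V$. The second equation says that
\[
  \lambda(dy):=\frac{2y^2}{V(1+y^2)^2}\,\nu(dy)
\]
is a probability measure, and the first gives, for $|s|<\pi/2$,
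\begin{equation}\label{rep}
  M(e^{is})-\mu
  =\int_\bbr\frac{y^2(e^{2is}-1)}{(1+y^2)(e^{2is}+y^2)}\,\nu(dy)
  =iV\int_\bbr\frac{\sin s}{w}\,\lambda(dy),
\end{equation}
where
\[
  w=w(y,s):=\frac{e^{is}+y^2e^{-is}}{1+y^2}.
\]
The logarithmic derivative of $\phi^*$ at $s$ is $i(M(e^{is})-\mu)$, so
\begin{equation}\label{exact}
  \psi(t)=e^{-Vk(t)},\qquad
  k(t):=\int_0^t\!\int_\bbr\frac{\sin s}{w}\,\lambda(dy)\,ds,
  \qquad|t|<\frac\pi2.
\end{equation}

Both bounds come from the fact that $w$ is a convex combination of $e^{is}$
and $e^{-is}$. As $\psi(-t)=\overline{\psi(t)}$, we may take $t\ge0$. From
$\Re w=\cos s$ and $|w|\le1$ we have $\Re(1/w)\ge\cos s$, and hence
\[
  \Re k(t)\ge\tfrac12\sin^2t\ge 2t^2/\pi^2,\qquad 0\le t<\pi/2.
\]
This is the first bound. Next,
\[
  \bigl|\sin s-se^{\pm is}\bigr|
  =\frac12\left|\int_{-s}^s\bigl(e^{iu}-e^{\pm is}\bigr)\,du\right|
  \le\frac12\int_{-s}^s|u\mp s|\,du=s^2,
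\]
so that $|\sin s-sw|\le s^2$. For $s\le\pi/3$ we have $|w|\ge\cos s\ge1/2$,
whence $|w^{-1}\sin s-s|\le2s^2$. Thus $|k(t)-t^2/2|\le\frac23t^3$ for
$t\le\pi/3$. Since $V/2\ge b$, the second bound follows in this range from
\eqref{expineq}. For $t>\pi/3$ it follows from the first bound and the
triangle inequality, because then $\frac23Vt^3\ge2$.
\end{proof}

\begin{Lemma}\label{left}
For $|t|<\pi/2$,
\[
  |\phi(t+\pi)-\rho\,\phi(t)|\le\frac4\pi\,|t|\,|\phi(t)|.
\]
\end{Lemma}

\begin{proof}
The $\eta_j$ are permuted by complex conjugation, so
\[
  B(z):=\frac{P(-z)}{P(z)}=\prod_{j=1}^N\frac{\bar\eta_j-z}{\eta_j+z}.
\]
Since $|\eta+z|^2-|\bar\eta-z|^2=4\Re\eta\,\Re z$, the function $B$ is
analytic and bounded by $1$ on $\Re z>0$; also $B(1)=\rho$. Apply Schwarz's
lemma to $(B-\rho)/2$, regarded as a function of $(z-1)/(z+1)$ in the unit
disc. This gives
\[
  |B(e^{it})-\rho|\le2\left|\frac{e^{it}-1}{e^{it}+1}\right|
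  =2\tan\frac{|t|}2\le\frac4\pi|t|.
\]
Finally, $\phi(t+\pi)=B(e^{it})\phi(t)$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proofof}{Theorem~\ref{mainthm}}
Put $\theta:=1+(-1)^m\rho\in[0,2]$. If $V<3$, then $\Prob\{X=m\}$ and
$\theta\gamma(m)$ both lie in $[0,7/V]$, and \eqref{mainest} is trivial. Let
$V\ge3$. By Fourier inversion,
\begin{align*}
  \Prob\{X=m\}&=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}
     \bigl[\phi(t)+(-1)^m\phi(t+\pi)\bigr]e^{-imt}\,dt,\\
  \gamma(m)&=\frac1{2\pi}\int_\bbr e^{-Vt^2/2}e^{-i(m-\mu)t}\,dt.
\end{align*}
By Lemma~\ref{left} the square bracket differs from $\theta\phi(t)$ by at
most $4|t||\psi(t)|/\pi$. Therefore, by Lemma~\ref{right},
\begin{align*}
  \bigl|\Prob\{X=m\}-\theta\gamma(m)\bigr|
  &\le\frac1{2\pi}\int_\bbr\left(2\bigl|\psi(t)-e^{-Vt^2/2}\bigr|
      +\frac4\pi|t||\psi(t)|\right)dt\\
  &\le\frac1{2\pi}\left(\frac{4V}{3b^2}+\frac4{\pi b}\right)
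   =\left(\frac{\pi^3}6+1\right)\frac1V<\frac7V.
\end{align*}
For the last assertion we use $|1+\eta|^2\le2(1+|\eta|^2)$ to get
\[
  \rho^2=\prod_{j=1}^N\left(1-\frac{4\Re\eta_j}{|1+\eta_j|^2}\right)
  \le\exp\left(-\sum_{j=1}^N\frac{2\Re\eta_j}{1+|\eta_j|^2}\right)=e^{-8W}.
\]
(This is the case $t=\pi$ of the computation in \cite[Lemma~3.10]{LPRS}.)
\end{proofof}

\begin{proofof}{Theorem~\ref{LPRSthm}}
By Theorem~\ref{mainthm}, the left side of \eqref{LPRSest} is at most
\[
  \frac{e^{-4W}}{\sqrt{2\pi V}}+\frac7V.
\]
Here $7<24/\pi$. Since $V\ge1$, $\pi>4^{2/3}$ and $4^{1/3}<\pi^2$, the first
term on the right of \eqref{LPRSest} is at least
$e^{-W}/W\ge e^{-2W}\ge e^{-4W}/\sqrt{2\pi V}$.
\end{proofof}

\begin{proofof}{Corollary~\ref{iff}}
We have $e^{-1/(8V)}\le\sqrt{2\pi V}\max_m\gamma(m)\le1$, so \eqref{mainest}
gives
$\sqrt{2\pi V}\sup_m|\Prob\{X=m\}-\gamma(m)|=|\rho|+O(V^{-1/2})$. The second
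statement follows from $|\rho|\le e^{-4W}$.
\end{proofof}

\section{Central limit theorems}\label{clts}

For completeness we derive the other two general estimates of \cite{LPRS}.
Nothing in this section is needed for the LCLT. We use Esseen's smoothing
inequality \cite[Section~XVI.3, Lemma~2]{Feller}, which in our notation states
that for every $T>0$,
\begin{equation}\label{smooth}
  \sup_x|F(x)-G(x)|\le\frac1\pi\int_{-T}^T
   \frac{|\phi^*(t)-e^{-Vt^2/2}|}{|t|}\,dt+\frac{24}{\pi T\sqrt{2\pi V}}.
\end{equation}
The first result is \cite[Theorem~3.1]{LPRS}, with $5$ in place of $12$.

\begin{Theorem}\label{cltlhp}
If \eqref{clhp} holds, then $\sup_x|F(x)-G(x)|\le5/\sqrt V$.
\end{Theorem}

\begin{proof}
We may assume $V\ge3$. By Lemma~\ref{right}, the right side of \eqref{smooth}
with $T=\pi/2$ is at most
\[
  \left(\frac{\pi^{5/2}}{6\sqrt2}+\frac{48}{\pi^2\sqrt{2\pi}}\right)
  \frac1{\sqrt V}<\frac5{\sqrt V}.\qedhere
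\]
\end{proof}

Now we drop \eqref{clhp}. Theorem~2.1 of \cite{LPRS} assumes that no zero lies
at distance less than $\delta$ from the fugacity $z_0\ge\delta$, and gives the
bound $B_1N/V^{3/2}+B_2N^{1/3}/V^{1/2}$ for $N\ge N_0$, with constants
depending on $\delta$ and $z_0$. It follows from the next theorem with
$r=\delta/z_0$; neither the second term nor $N_0$ is needed. The proof is the
classical third-derivative argument. A bound of order $(\log N)/\sqrt V$ is
proved, by a much longer argument, in \cite{MS}.

\begin{Theorem}\label{cltdisc}
If $0<r\le1$ and $|1+\eta_j|\ge r$ for all $j$, then
\[
  \sup_x|F(x)-G(x)|\le\frac{75N}{r^3V^{3/2}}.
\]
\end{Theorem}

\begin{proof}
For $|t|\le r/2$ the functions $q_j(t):=e^{it}/(e^{it}+\eta_j)$ satisfy
$|q_j|\le2/r$ and $q_j'=iq_j(1-q_j)$. On this interval $\phi^*=e^f$, where
$f(0)=0$ and $f'=i(\sum_jq_j-\mu)$. Thus $f'(0)=0$, $f''(0)=-V$, and
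\[
  |f'''|\le\sum_j|q_j(1-q_j)(1-2q_j)|\le30N/r^3.
\]
By Taylor's theorem, $|f(t)+Vt^2/2|\le L|t|^3$ with $L:=5N/r^3$. Take
$T:=V/(4L)$. Since $V=\sum_jq_j(0)(1-q_j(0))\le2N/r^2$, we have $T<r/2$. For
$|t|\le T$, \eqref{expineq} gives
$|\phi^*(t)-e^{-Vt^2/2}|\le L|t|^3e^{-Vt^2/4}$. Hence the right side of
\eqref{smooth} is at most
\[
  \left(\frac4{\sqrt\pi}+\frac{96}{\pi\sqrt{2\pi}}\right)\frac L{V^{3/2}}
  <\frac{15L}{V^{3/2}}.\qedhere
\]
\end{proof}

\section{Graph-counting polynomials}\label{graphs}

Corollary~\ref{iff} widens the range of the applications in \cite{LPRS}. As an
example, take a graph with $n$ edges and maximum degree $d\ge2$, and let $p_m$
count the sets of $m$ edges which meet every vertex at most twice (the
unbranched subgraphs). It is shown in \cite[Lemma~3.2 and Example~5.2]{LPRS}
that \eqref{clhp} holds and that
\[
  V\ge W\ge\frac{n}{2d^2(d-1)^3}.
\]
By Corollary~\ref{iff}, the size of a uniformly random unbranched subgraph
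therefore satisfies an LCLT whenever $d=o(n^{1/5})$. The corresponding
condition in \cite{LPRS} is that $d$ grow more slowly than $n^{1/15}$, up to a
logarithmic factor.

\begin{thebibliography}{99}

\bibitem{DH} D.~Dolgopyat and Y.~Hafouta, Edgeworth expansions for independent
bounded integer valued random variables, arXiv:2011.14852.

\bibitem{EF} A.~Eremenko and A.~Fryntov, Stability in the Marcinkiewicz
theorem, arXiv:2106.14078.

\bibitem{Feller} W.~Feller, \emph{An Introduction to Probability Theory and
Its Applications}, Vol.~II, 2nd ed., Wiley, New York, 1971.

\bibitem{Godsil} C.~D.~Godsil, Matching behaviour is asymptotically normal,
\emph{Combinatorica} \textbf{1} (1981), 369--376.

\bibitem{Harper} L.~H.~Harper, Stirling behavior is asymptotically normal,
\emph{Ann. Math. Statist.} \textbf{38} (1967), 410--414.

\bibitem{LPRS} J.~L.~Lebowitz, B.~Pittel, D.~Ruelle and E.~R.~Speer, Central
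limit theorems, Lee--Yang zeros, and graph-counting polynomials,
\emph{J. Combin. Theory Ser.~A} \textbf{141} (2016), 147--183. Statement
numbers refer to the preprint arXiv:1408.4153.

\bibitem{MS} M.~Michelen and J.~Sahasrabudhe, Central limit theorems and the
geometry of polynomials, \emph{J. Eur. Math. Soc.}, doi:10.4171/JEMS/1530;
arXiv:1908.09020.

\bibitem{MS2} M.~Michelen and J.~Sahasrabudhe, Anti-concentration of random
variables from zero-free regions, \emph{Discrete Analysis} 2022:13;
arXiv:2102.07699.

\bibitem{Robertson} M.~S.~Robertson, On the coefficients of a typically-real
function, \emph{Bull. Amer. Math. Soc.} \textbf{41} (1935), 565--572.

\end{thebibliography}

\end{document}
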